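\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\la{\lambda}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\M{{\mathcal M}}
\def\I{{\mathcal I}}
\def\g{{\mathbf g}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Weakly wandering vectors]{Weakly wandering vectors for unitary
representations of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a unitary representation of an arbitrary group has no non-zero
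finite-dimensional subrepresentation if and only if the vectors with infinitely
many pairwise orthogonal translates are dense. This extends a theorem of
Krengel, whose earlier generalizations deal with commutative and with finitely
generated nilpotent groups. The theorem is proved in a stronger form: on a
separable space such vectors fill the linear span of an orthonormal basis, and
the translations can be taken from any central subset of the group. An example
shows that the IP-version of the theorem, known for $\ZZ^d$, fails for general
groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a real or complex Hilbert space, and let $\pi$ be a representation of
a group $G$ by unitary operators on $H$. (In the real case ``unitary'' means
``orthogonal''. No topology on $G$ is assumed.) A vector $f\in H$ is called
\emph{weakly wandering} if there is a sequence $(g_n)_{n=1}^\infty$ in $G$ such
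that the vectors $\pi(g_n)f$ are pairwise orthogonal. The representation is
called \emph{weakly mixing} if $H$ has no non-zero finite-dimensional invariant
subspace.

It is easy to see that a weakly wandering vector is orthogonal to all
finite-dimensional invariant subspaces. So if weakly wandering vectors are
dense, then $\pi$ is weakly mixing. In the opposite direction, weak mixing gives
every vector a sequence of \emph{almost} orthogonal translates, whatever the
group is, see \cite{BR}. It is much less clear whether a small perturbation of
the vector can make infinitely many translates \emph{exactly} orthogonal.

For a single operator this was proved by Krengel \cite{Krengel} in 1972, and
representations of certain compactly generated groups were soon treated by
Graham \cite{Graham}. Bergelson, Kornfeld and Mityagin \cite{BKM1} used the
contraction principle to prove the theorem for $\ZZ^d$, and showed that the
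wandering can then be arranged along an IP-set. Commutative groups were studied
further in \cite{BKM2} and \cite{Begun}, and Bergelson, Kornfeld, Leibman and
Mityagin \cite{BKLM} reached finitely generated nilpotent groups. In another
direction, M\"uller and Tomilov \cite{MT} dealt with power bounded operators and
prescribed the inner products along a subsequence of an orbit. There is also a
parallel theory of partitions with independent translates, see \cite{Krengel}
and \cite{JRW}, which was extended to free measure preserving actions of
amenable groups by Begun and del Junco \cite{BJ}. A general unitary
representation, however, need not have any property resembling freeness. Thus,
while most characterizations of weak mixing are known to hold for all groups
(see the survey \cite{BG}), the next problem has to our knowledge remained open,
even for solvable groups.

\begin{problem}\label{problem}
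Let $\pi$ be a weakly mixing unitary representation of a group $G$ on $H$. Are
the weakly wandering vectors dense in $H$?
\end{problem}

We show that the answer is positive for every group. Moreover, all members of an
orthonormal sequence can be handled at once, and there is considerable freedom
in the choice of the group elements. To describe this freedom we use central
subsets of $G$, whose definition is recalled in Section \ref{prelim}. The group
$G$ itself is central, and so is at least one cell of every finite partition of
$G$. By $\|\cdot\|_1$ we denote the trace norm.

\begin{theorem}\label{main}
Let $\pi$ be a weakly mixing unitary representation of a group $G$ on a real or
complex Hilbert space $H$. Let $(e_j)_{j=1}^\infty$ be an orthonormal sequence
in $H$, let $S\subset G$ be a central set, and let $\e>0$. Then there exist a
unitary operator $U$ on $H$ with $\|U-I\|_1<\e$ and a sequence
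$(g_n)_{n=1}^\infty$ in $S$ such that the vectors
$$
\pi(g_n)Ue_j,\qquad 1\le j\le n<\infty,
$$
form an orthonormal system.
\end{theorem}

If $(e_j)_{j=1}^\infty$ is a basis, then the theorem says that for all $i<j$ the
matrix of $\pi(g_i^{-1}g_j)$ in the basis $(Ue_l)_{l=1}^\infty$ has a zero upper
left corner of size $i\times j$. As a consequence, weakly wandering vectors
determine the weakly mixing part of any representation.

\begin{corollary}\label{cor}
Let $\pi$ be a unitary representation of a group $G$ on $H$, and let $H_0$ be
the orthogonal complement of the span of all finite-dimensional invariant
subspaces. Then the closure of the set of weakly wandering vectors equals $H_0$.
If $H_0$ is separable, then this set contains a dense linear subspace of $H_0$.

In particular, $\pi$ is weakly mixing if and only if its weakly wandering
vectors are dense in $H$.
\end{corollary}

Let us indicate where the difficulty lies. As in \cite{BKM1}, we add one group
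element at a time and remove the small errors by the contraction principle. This
requires the linearized equations to be uniformly solvable. But the
linearization of $\langle\pi(s)f,f\rangle=0$ degenerates when $\pi(s)^2$ is
close to a scalar. If $\pi(s)^2$ is exactly a scalar, then no harm is done,
since a part of the equation holds automatically. If it is only close to a
scalar, then the equation may have no non-zero solution at all. Our main point
is that, for elements chosen along a minimal idempotent ultrafilter, a
degeneracy which cannot be avoided must be exact. The proof of this uses nothing
about the structure of $G$.

We conclude the introduction with two limitations. In the theorem on partitions
from \cite{BJ}, the translations can be extracted from any mixing sequence, and
in both \cite{BKM1} and \cite{BJ} they can be made to form an IP-set. Neither
feature survives in the generality of Theorem \ref{main}. Here an \emph{IP-set}
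is the set of all products $y_{i_1}\cdots y_{i_l}$ of terms of a sequence in
$G$, taken either always with increasing or always with decreasing indices.

\begin{theorem}\label{limits}
\begin{itemize}
\item[(a)] There exist a weakly mixing unitary representation $\pi$ of a
countable group and a sequence $(k_n)_{n=1}^\infty$ in this group such that
$\pi(k_n)\to0$ weakly, but $\langle\pi(k_i)f,\pi(k_j)f\rangle\ne0$ for all
$f\neq0$ and all $i,j$.
\item[(b)] There exists an irreducible unitary representation $\pi$ of a
countable group on $\ell^2$ for which there is no $f\ne0$ and no infinite IP-set
$A$ such that the vectors $\pi(g)f$, $g\in A$, are pairwise orthogonal.
\end{itemize}
\end{theorem}

\section{Preliminaries and notations}\label{prelim}

\subsection{Limits along ultrafilters}

Let $\beta G$ be the set of ultrafilters on $G$, with $G$ identified with the
set of principal ones. It is a semigroup under the product determined by
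\begin{equation}\label{product}
\lim_{x\to qq'}\varphi(x)=\lim_{y\to q}\,\lim_{z\to q'}\varphi(yz)
\end{equation}
for maps $\varphi$ from $G$ to compact Hausdorff spaces. This semigroup has a
smallest two-sided ideal, and this ideal contains idempotents, which are called
\emph{minimal}, see \cite[Chapters 2 and 4]{HS}. A subset of $G$ is
\emph{central} if it belongs to a minimal idempotent.

Let $p$ be a minimal idempotent. For $Y\in p$ put
$$
Y^\star=\{y\in G: y^{-1}Y\in p\}=\{y\in G: Y\in yp\}.
$$
Then $Y^\star$ contains the unit of $G$, and $Y^\star\in p$ because $pp=p$. By
\cite[Theorem 4.39]{HS}, the set $Y^\star$ is syndetic: there is a finite set
$Z\subset G$ such that
\begin{equation}\label{syndetic}
G=\bigcup_{t\in Z}t^{-1}Y^\star .
\end{equation}

For $q\in\beta G$ let $\pi(q)=\lim_{g\to q}\pi(g)$. Here and below, limits of
bounded families of operators along ultrafilters are taken in the weak operator
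topology. By \eqref{product} we have $\pi(qq')=\pi(q)\pi(q')$. The next lemma is
well known, cf.\ \cite{BR} and \cite{BG}. It is the only place where weak mixing
enters the construction.

\begin{lemma}\label{null}
If $\pi$ is weakly mixing and $p$ is a minimal idempotent, then $\pi(p)=0$.
\end{lemma}

\begin{proof}
Suppose that $0$ is not in the weak operator closure of $\pi(G)$. Then there are
a finite set $F\subset H$ and $c>0$ such that, with
$T=\sum_{\xi\in F}\langle\cdot,\xi\rangle\xi$,
$$
\tr\bigl(\pi(g)T\pi(g)^{-1}T\bigr)
=\sum_{\xi,\eta\in F}|\langle\pi(g)\xi,\eta\rangle|^2\ge c,\qquad g\in G.
$$
So the closed convex hull of $\{\pi(g)T\pi(g)^{-1}:g\in G\}$ in the
Hilbert--Schmidt class does not contain $0$. Its element of minimal norm is a
non-zero positive compact operator commuting with $\pi(G)$, and an eigenspace of
this operator contradicts weak mixing. Hence $\{q\in\beta G:\pi(q)=0\}$ is
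non-empty. Being a two-sided ideal, it contains $p$.
\end{proof}

\subsection{Some notations}

Throughout Sections \ref{correction}--\ref{general} we fix a weakly mixing
representation $\pi$, an orthonormal sequence $(e_j)_{j=1}^\infty$ in $H$, and a
minimal idempotent $p$ containing the given central set $S$. In formulas
involving operators we write $g$ for $\pi(g)$. The symbol $\lim_k$ stands for
$\lim_{k\to p}$, and ``for almost all $k$'' means ``for all $k$ from a member of
$p$''. By Lemma \ref{null}, $\lim_k k=\lim_k k^{-1}=0$.

Let $\TT$ be the set of scalars of modulus one, so that $\TT=\{1,-1\}$ in the
real case. We put
$$
\I=\{s\in G:\ \pi(s)^2\in\TT\cdot I\}.
$$
Thus $s\in\I$ if and only if $s^{-1}=\la s$ on $H$ for some $\la\in\TT$.

Let $E_n$ be the span of $e_1,\dots,e_n$, and let $P_n$ be the orthogonal
projection onto $E_n$, with $P_0=0$. We use the spaces
$$
\X_r=\{X\in B(H):X=XP_r\},\qquad \M_{i,j}=\{C\in B(H):C=P_iCP_j\}.
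$$
They are regarded as \emph{real} Hilbert spaces with the inner product
$\re\tr(X'^*X)$ and the norm $\|\cdot\|_2$. All direct sums are Hilbertian.

For $A\in B(H)$ and $m\in\NN$ let
$$
d_m(A)=\inf\{\|A-R\|:\rank R\le m\}.
$$
Multiplication by unitary operators on either side does not change $d_m$. We
have $d_{m+l}(A+B)\le d_m(A)+d_l(B)$, and $d_m(I)=1$ since $\dim H=\infty$. The
operators of rank at most $m$ form a weakly closed set, as they are described by
the vanishing of determinants. Hence $d_m(A)=0$ if and only if $\rank A\le m$.
Also, for a bounded family $(A_k)_{k\in G}$,
\begin{equation}\label{lsc}
\lim_k d_m(A_k)=0\quad\text{implies}\quad \rank\bigl(\lim_k A_k\bigr)\le m.
\end{equation}

\section{Correcting approximate orthogonality}\label{correction}

In this section we write the orthogonality relations as a system of quadratic
equations, and give a condition under which one more group element can be added
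to the system.

Let $\g=(g_1,\dots,g_n)\in G^n$, $n\ge0$, and let $r\ge n$. Put
$s_{ij}=g_i^{-1}g_j$ for $1\le i<j\le n$, and define
$$
\Psi_\g(J)=\Bigl(J^*J-P_r,\ \bigl(P_iJ^*s_{ij}JP_j\bigr)_{i<j}\Bigr),
\qquad J\in\X_r.
$$
We call $J$ a \emph{solution} for $\g$ if $\Psi_\g(J)=0$. This means that $J$ is
isometric on $E_r$ and that the subspaces $g_iJE_i$, $1\le i\le n$, are pairwise
orthogonal.

If $s_{ij}\in\I$, then some of the equations are redundant. To allow for this,
for $s\in G$ and $i<j$ we let $\M_{i,j}(s)=\M_{i,j}$ if $s\notin\I$, and
$$
\M_{i,j}(s)=\{C\in\M_{i,j}:(CP_i)^*=\la CP_i\}\qquad
\text{if } s^{-1}=\la s \text{ on } H.
$$
In both cases $P_iJ^*sJP_j\in\M_{i,j}(s)$ for every $J$. So we may consider
$\Psi_\g$ as a map from $\X_r$ to the finite-dimensional space
$$
\Y=\{C_0\in\M_{r,r}:C_0=C_0^*\}\oplus\bigoplus_{i<j}\M_{i,j}(s_{ij}).
$$
It is a polynomial of degree two, and the norm of its quadratic part is bounded
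in terms of $n$ only. The adjoint of its derivative is
\begin{equation}\label{gradient}
\Psi_\g'(J)^*\bigl(C_0,(C_{ij})\bigr)
=2JC_0+\sum_{i<j}\bigl(s_{ij}JC_{ij}^*+s_{ij}^{-1}JC_{ij}\bigr).
\end{equation}
A solution $J$ is called \emph{regular} if the map \eqref{gradient} is injective
on $\Y$. All solutions sufficiently close to a regular one are regular.

Errors will be removed by the following standard form of the contraction
principle.

\begin{lemma}\label{newton}
Let $\Psi$ be a map from a real Hilbert space to a finite-dimensional Euclidean
space such that $\Psi(x+h)=\Psi(x)+\Psi'(x)h+Q(h,h)$ for all $x,h$, where $Q$ is
symmetric and bilinear, and $\|Q\|\le M$. Assume that for some $x$ and $c>0$
$$
\|\Psi'(x)^*y\|\ge c\|y\|\quad\text{for all } y,\qquad
\|\Psi(x)\|\le\frac{c^2}{8M}.
$$
Then there exists $h$ such that $\Psi(x+h)=0$, $\|h\|\le2\|\Psi(x)\|/c$, and
$\Psi'(x+h)^*$ is injective.
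\end{lemma}

\begin{proof}
The operator $\Psi'(x)$ has a right inverse $R$ with $\|R\|\le1/c$. Let
$\rho=2\|\Psi(x)\|/c\le c/(4M)$. The map $h\mapsto-R(\Psi(x)+Q(h,h))$ sends the
closed ball of radius $\rho$ into itself, and its Lipschitz constant there is at
most $2M\rho/c\le1/2$. Its fixed point $h$ satisfies $\Psi(x+h)=0$. Finally,
$\|\Psi'(x+h)-\Psi'(x)\|\le2M\rho\le c/2$.
\end{proof}

The next two lemmas will let us pass from $E_n$ to $E_{n+1}$ and keep track of a
unitary operator on the whole of $H$.

\begin{lemma}\label{extend}
Let $J\in\X_n$ be a regular solution for $\g\in G^n$, and let
$\tilde J\in\X_{n+1}$ be isometric on $E_{n+1}$, with $\tilde JP_n=J$. Then
$\tilde J$ is a regular solution for $\g$.
\end{lemma}

\begin{proof}
Clearly $\tilde J$ is a solution. Suppose that the right-hand side of
\eqref{gradient}, written for $\tilde J$, vanishes. Applying it to $e_{n+1}$ we
get $C_0e_{n+1}=0$. As $C_0$ is selfadjoint, $C_0\in\M_{n,n}$. So $\tilde J$ can
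be replaced by $J$ in \eqref{gradient}, and all the coefficients vanish by the
regularity of $J$.
\end{proof}

\begin{lemma}\label{unitary}
Let $J\in\X_r$ be isometric on $E_r$, and let $\eta>0$. Then there is $\delta>0$
with the following property: if $J'\in\X_r$ is isometric on $E_r$ and
$\|J'-J\|_2<\delta$, then $J'=WJ$ for a unitary operator $W$ with
$\|W-I\|_1<\eta$.
\end{lemma}

\begin{proof}
Let $T=J'J^*+(I-J'J'^*)(I-JJ^*)$. Then $TJ=J'$, $T^*TJ=J$, and $\|T-I\|\to0$ as
$J'\to J$. The subspace $\ran J+\ran J'$, of dimension at most $2r$, reduces
$T$, and $T$ is the identity on its orthogonal complement. So we can take
$W=T(T^*T)^{-1/2}$.
\end{proof}

Now we add a group element. For $J\in\X_{n+1}$, $k\in G$ and
$C=(C_i)_{i=1}^n\in\bigoplus_{i\le n}\M_{i,n+1}$, put
\begin{equation}\label{Dk}
D_k(C)=\sum_{i=1}^n\bigl(g_i^{-1}kJC_i^*+k^{-1}g_iJC_i\bigr).
\end{equation}
This is the contribution of the new equations to \eqref{gradient} when $\g$ is
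replaced by $(\g,k)=(g_1,\dots,g_n,k)$.

\begin{lemma}\label{add}
Let $J\in\X_{n+1}$ be a regular solution for $\g\in G^n$. Assume that there is
$c>0$ such that, for almost all $k$,
\begin{equation}\label{lower}
\|D_k(C)\|_2\ge c\|C\|\qquad\text{for all }\
C\in\bigoplus_{i\le n}\M_{i,n+1}(g_i^{-1}k).
\end{equation}
Then there exist $Y\in p$ and regular solutions $J_k\in\X_{n+1}$ for $(\g,k)$,
$k\in Y$, such that $\lim_{k\to q}\|J_k-J\|_2=0$ for every $q\in\beta G$ with
$Y\in q$ and $\pi(q)=0$.
\end{lemma}

\begin{proof}
We have $\Psi_{(\g,k)}'(J)^*(C',C)=\Psi_\g'(J)^*C'+D_k(C)$. The first summand is
bounded below in $C'$ and lies in a finite-dimensional subspace which does not
depend on $k$. Since $\lim_kk=\lim_kk^{-1}=0$, the projection of $D_k(C)$ onto
this subspace tends to zero along $p$, uniformly for $\|C\|\le1$. Together with
\eqref{lower}, this shows that $\Psi_{(\g,k)}'(J)^*$ is bounded below by a fixed
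constant $c'>0$ for almost all $k$.

The only possibly non-zero components of $\Psi_{(\g,k)}(J)$ are
$P_iJ^*g_i^{-1}kJP_{n+1}$, $i\le n$. So $\|\Psi_{(\g,k)}(J)\|$ tends to zero
along every $q$ with $\pi(q)=0$, and in particular along $p$. By Lemma
\ref{newton}, for all $k$ from some $Y\in p$ there is a regular solution $J_k$
with $\|J_k-J\|_2\le2\|\Psi_{(\g,k)}(J)\|/c'$.
\end{proof}

\section{Orthogonal translates: the case of involutions}\label{involutions}

We first prove Theorem \ref{main} when almost all group elements act as scalar
multiples of involutions. In this case \eqref{lower} can be checked directly.
The induction will be used again in the next section.

\begin{proof}[Proof of Theorem \ref{main} in the case $\I\in p$]
Let $S_0=S\cap\I\cap\I^\star$, so that $S_0\in p$.

\medskip
(A) Let $g_1,\dots,g_n\in S_0$, and let $J\in\X_{n+1}$ be a regular solution for
$\g=(g_1,\dots,g_n)$. We show that \eqref{lower} holds.

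For almost all $k$ we have $g_ik\in\I$ for every $i\le n$. Since $\pi(g_i^{-1})$
is a scalar multiple of $\pi(g_i)$, it follows that $g_i^{-1}k\in\I$. So
$k^{-1}g_i=\la_ig_i^{-1}k$ on $H$ for some $\la_i\in\TT$ depending on $k$, and
$$
kD_k(C)=\sum_{i=1}^ng_iJ\bigl(C_i+\bar\la_iC_i^*\bigr).
$$
Consider the right-hand side for arbitrary $\la_i\in\TT$ and $C_i\in\M_{i,n+1}$
subject to
\begin{equation}\label{sym}
(C_iP_i)^*=\la_iC_iP_i,\qquad i\le n,\qquad \|C\|=1.
\end{equation}
Let $l$ be the largest index such that $C_ie_l\ne0$ for some $i$. If $i<l$, then
$C_i^*e_l=0$. If $i\ge l$, then $C_i=C_iP_i$, and so $\bar\la_iC_i^*=C_i$. Hence
the value of the right-hand side at $e_l$ is
$$
\sum_{i<l}g_iJC_ie_l+2\sum_{i\ge l}g_iJC_ie_l .
$$
This vector is non-zero, since the subspaces $g_iJE_i$ are pairwise orthogonal
and $J$ is isometric on $E_{n+1}$. The pairs $((\la_i),C)$ satisfying
\eqref{sym} form a compact set, and \eqref{lower} follows.

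\medskip
(B) We construct inductively elements $g_n\in S_0$ and unitary operators $U_n$
such that $U_nP_n$ is a regular solution for $(g_1,\dots,g_n)$ and
$$
\|U_{n+1}-U_n\|_1<2^{-n-1}\e .
$$
Let $U_0=I$. Suppose that $\g=(g_1,\dots,g_n)$ and $U_n$ have been constructed.
By Lemma \ref{extend}, $J=U_nP_{n+1}$ is a regular solution for $\g$. Choose
$\delta$ by Lemma \ref{unitary} for this $J$ and $\eta=2^{-n-1}\e$. By (A) and
Lemma \ref{add}, there exist $g_{n+1}\in S_0$ and a regular solution
$J'\in\X_{n+1}$ for $(\g,g_{n+1})$ with $\|J'-J\|_2<\delta$. Write $J'=WJ$ as in
Lemma \ref{unitary}, and put $U_{n+1}=WU_n$.

\medskip
(C) The operators $U_n$ converge in norm to a unitary operator $U$ with
$\|U-I\|_1<\e$. If $i<j\le n$, then $P_iU_n^*g_i^{-1}g_jU_nP_j=0$. Letting
$n\to\infty$, we see that the subspaces $g_iUE_i$, $i\in\NN$, are pairwise
orthogonal, as required.
\end{proof}

\section{Orthogonal translates: general case}\label{general}

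If $\I\notin p$, then we have to prepare for \eqref{lower} one step in advance.
The relevant object is the linear map
$$
\Theta(A)=\lim_z zAz,\qquad A\in B(H).
$$
Clearly $\|\Theta(A)\|\le\|A\|$. Since $\lim_zz=0$, we have $\Theta(A)=0$
whenever $A$ has finite rank.

For $\g\in G^n$, $r\ge n$ and $C=(C_i)\in\bigoplus_{i\le n}\M_{i,r}$, define an
operator $\Lambda_\g(C)$ on $\X_r$ by
$$
\Lambda_\g(C)X=\sum_{i=1}^n\bigl(\Theta(g_i^{-1})XC_i^*+g_iXC_i\bigr).
$$
It depends real-linearly on $C$. We say that $J\in\X_r$ is a \emph{transversal}
solution for $\g$ if it is a regular solution and the map
$C\mapsto\Lambda_\g(C)J$ is injective on $\bigoplus_{i\le n}\M_{i,r}$.

\begin{lemma}\label{trans}
Let $\g\in G^n$.
\begin{itemize}
\item[(a)] If the solution $J$ in Lemma \ref{extend} is transversal, then so is
$\tilde J$.
\item[(b)] Every transversal solution $J\in\X_{n+1}$ for $\g$ satisfies the
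assumption of Lemma \ref{add}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Lambda_\g(C)\tilde J=0$, where $C_i\in\M_{i,n+1}$. Since
$C_i^*e_{n+1}=0$ for $i\le n$, we have $\sum_ig_iJC_ie_{n+1}=0$. The subspaces
$g_iJE_i$ are pairwise orthogonal, so $C_ie_{n+1}=0$ for all $i$. Thus
$C_i\in\M_{i,n}$ and $\Lambda_\g(C)J=0$, whence $C=0$.

(b) By \eqref{Dk}, $kD_k(C)$ converges weakly to $\Lambda_\g(C)J$ along $p$. So
the projection of $kD_k(C)$ onto the range of the map $C\mapsto\Lambda_\g(C)J$
converges in norm to $\Lambda_\g(C)J$, uniformly for $\|C\|\le1$. Since this map
is injective on a finite-dimensional space, \eqref{lower} follows.
\end{proof}

The solutions $J_k$ given by Lemma \ref{add} need not be transversal, and we
will try to make them so by a further perturbation. The next lemma shows what
happens if this is impossible. Its proof adapts the maximal rank argument from
the theory of locally linearly dependent operators, cf.\ \cite{BS}.

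\begin{lemma}\label{lld}
For all $r\ge n\ge 1$ there is $m\in\NN$ with the following property. Let
$J\in\X_r$ be a regular solution for $\g\in G^n$, and assume that some
neighbourhood of $J$ contains no transversal solution for $\g$. Then there
exists $C\in\bigoplus_{i\le n}\M_{i,r}$ such that
$$
\|C\|=1,\qquad\Lambda_\g(C)J=0,\qquad\rank\Lambda_\g(C)\le m.
$$
\end{lemma}

\begin{proof}
All dimensions in this proof are real. Let $\delta>0$ be so small that all
solutions $J'$ with $\|J'-J\|_2<\delta$ are regular but not transversal. Among
them choose $J'$ for which the range $\mathcal R$ of the map
$C\mapsto\Lambda_\g(C)J'$ has the largest dimension. Let
$\Lambda_\g(C^1)J',\dots,\Lambda_\g(C^l)J'$ be a basis of $\mathcal R$, and
choose $C$ with $\|C\|=1$ and $\Lambda_\g(C)J'=0$.

Let $X\in\ker\Psi_\g'(J')$. Then $\Psi_\g(J'+\tau X)=O(\tau^2)$ as $\tau\to0$.
By Lemma \ref{newton}, for small real $\tau$ there are solutions
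$J(\tau)=J'+\tau X+O(\tau^2)$. By the maximality of $l$, for small $\tau\ne0$
the vectors
$$
\Lambda_\g(C^1)J(\tau),\ \dots,\ \Lambda_\g(C^l)J(\tau),\
\tau^{-1}\Lambda_\g(C)J(\tau)
$$
are linearly dependent. The same is then true of their limits as $\tau\to0$,
which means that $\Lambda_\g(C)X\in\mathcal R$. The codimension of
$\ker\Psi_\g'(J')$ equals $\dim\Y$. Therefore
$$
\rank\Lambda_\g(C)\le\dim\mathcal R+\dim\Y\le m,
$$
where $m$ depends only on $n$ and $r$.

It remains to let $\delta\to0$ and to pass to a limit point of the corresponding
tuples $C$.
\end{proof}

We can now isolate the only possible obstruction to the inductive step. It is
the following condition on $\pi$ and $p$.

\medskip
\noindent{\bf (R)} {\it There exist $m\in\NN$ and $Y\in p$ such that for every
$y\in Y^\star$ there is $\la_y\in\TT$ with}
\begin{equation}\label{R}
\lim_k d_m\bigl(\Theta(k^{-1}y^{-1})-\la_y\,yk\bigr)=0 .
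\end{equation}

\begin{proposition}\label{step}
Assume that {\rm(R)} does not hold. Let $J\in\X_{n+1}$ be a transversal solution
for $\g\in G^n$, $n\ge0$, and let $\delta>0$. Then there exist $k\in S$ and a
transversal solution $J'\in\X_{n+1}$ for $(\g,k)$ such that $\|J'-J\|_2<\delta$.
\end{proposition}

\begin{proof}
We suppose that there are no such $k$ and $J'$, and derive (R).

\medskip
(A) By Lemma \ref{trans}, (b), we can take $Y$ and $(J_k)_{k\in Y}$ as in Lemma
\ref{add}. Shrinking $Y$ within $p$, we may assume that $Y\subset S$ and
$\|J_k-J\|_2<\delta$ for all $k\in Y$. Then Lemma \ref{lld} applies to $J_k$ and
$(\g,k)$, with a number $m$ independent of $k$. So for each $k\in Y$ there are
$$
C^k\in\bigoplus_{i\le n}\M_{i,n+1},\qquad\Gamma_k\in\M_{n+1,n+1},\qquad
\|C^k\|^2+\|\Gamma_k\|_2^2=1,
$$
such that the operator
\begin{equation}\label{Lk}
X\mapsto\Lambda_\g(C^k)X+\Theta(k^{-1})X\Gamma_k^*+kX\Gamma_k,\qquad
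X\in\X_{n+1},
\end{equation}
has rank at most $m$ and vanishes at $J_k$.

\medskip
(B) Fix $y\in Y^\star$ and put $q=yp$. Then $Y\in q$ and $\pi(q)=0$, so that
$J_k\to J$ along $q$. Let $C$ and $\Gamma$ be the limits of $C^k$ and $\Gamma_k$
along $q$. Since \eqref{Lk} vanishes at $J_k$,
$$
\|\Lambda_\g(C^k)J_k+kJ_k\Gamma_k\|_2^2
=\|\Theta(k^{-1})J_k\Gamma_k^*\|_2^2\le\|\Gamma_k\|_2^2 .
$$
Along $q$, the element $kJ_k\Gamma_k$ tends weakly to zero, and its norm equals
$\|\Gamma_k\|_2$. Passing to the limit we obtain
$$
\|\Lambda_\g(C)J\|_2^2+\|\Gamma\|_2^2\le\|\Gamma\|_2^2 .
$$
As $J$ is transversal, $C=0$. Hence $\|\Gamma\|_2=1$.

\medskip
(C) Choose $a,b\le n+1$ such that $\gamma=\langle\Gamma e_b,e_a\rangle$ is an
entry of $\Gamma$ of maximal modulus, and let
$\alpha=\overline{\langle\Gamma e_a,e_b\rangle}$. Then $\gamma\ne0$ and
$|\alpha|\le|\gamma|$. For $\xi\in H$, apply \eqref{Lk} to
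$X=\langle\cdot,e_a\rangle\xi$ and evaluate the result at $e_b$. As a function
of $\xi$, this is an operator on $H$ of rank at most $m$. By (B), its norm
distance from $\alpha\Theta(k^{-1})+\gamma k$ tends to zero along $q$. So
$$
\lim_{k\to q}d_m\bigl(\alpha\Theta(k^{-1})+\gamma k\bigr)=0 .
$$
On the other hand,
$d_m(\alpha\Theta(k^{-1})+\gamma k)\ge|\gamma|-|\alpha|$ for every $k$. Therefore
$|\alpha|=|\gamma|$. Since $q=yp$, we get \eqref{R} with $\la_y=-\gamma/\alpha$.
\end{proof}

Condition (R) holds only in the limit and only modulo operators of bounded rank.
The key point of the paper is that it nevertheless implies an exact algebraic
identity.

\begin{proposition}\label{rigidity}
If {\rm(R)} holds, then $\I\in p$.
\end{proposition}

\begin{proof}
Let $m$ and $Y$ be as in (R). The unit of $G$ belongs to $Y^\star$, so for some
$\la\in\TT$ the numbers
$$
\e_k=d_m\bigl(\Theta(k^{-1})-\la k\bigr)
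$$
satisfy $\lim_k\e_k=0$. For $y\in G$ put $\Phi(y)=\lim_zz^{-1}yz$, and note that
$\Phi(y^{-1})=\Phi(y)^*$.

\medskip
(A) We first show that for all $k,y\in G$
\begin{equation}\label{factor}
d_m\bigl(\Theta(k^{-1}y^{-1})-\la k\,\Phi(y)^*\bigr)\le\sqrt{2\e_k}.
\end{equation}
Let $\theta>\e_k$. Choose $R$ with $\rank R\le m$ and
$\|\Theta(k^{-1})-\la k-R\|<\theta$. The subspace $L=\ker R^*$ has codimension
at most $m$. For a unit vector $\eta\in L$ we have
$\|\Theta(k^{-1})^*\eta-(\la k)^*\eta\|\le\theta$, and so
$$
\lim_z\|(zk^{-1}z-\la k)^*\eta\|^2
=2-2\re\langle\Theta(k^{-1})^*\eta,(\la k)^*\eta\rangle\le2\theta .
$$
Since $zk^{-1}y^{-1}z=(zk^{-1}z)(z^{-1}y^{-1}z)$, for every $\xi\in H$ we get
\begin{align*}
\bigl|\bigl\langle\bigl(\Theta(k^{-1}y^{-1})-\la k\,\Phi(y)^*\bigr)\xi,\eta
\bigr\rangle\bigr|
&=\lim_z\bigl|\bigl\langle z^{-1}y^{-1}z\xi,(zk^{-1}z-\la k)^*\eta\bigr\rangle
\bigr|\\
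&\le\sqrt{2\theta}\,\|\xi\| .
\end{align*}
Thus the operator in \eqref{factor}, followed by the projection onto $L$, has
norm at most $\sqrt{2\theta}$. Letting $\theta\to\e_k$ gives \eqref{factor}.

\medskip
(B) Next we prove that for each $y\in Y^\star$ the operator $y^2$ is a finite
rank perturbation of a scalar.

Put $\mu=\la/\la_y$ and $V=\mu\Phi(y)^*$. By \eqref{R} and \eqref{factor},
\begin{equation}\label{conj}
\lim_kd_{2m}(k^{-1}yk-V)=0 .
\end{equation}
For all $k,z\in G$, conjugation by $z$ yields
$$
d_{4m}(k^{-1}yk-y)\le d_{2m}\bigl((kz)^{-1}y(kz)-V\bigr)+d_{2m}(z^{-1}yz-V).
$$
Take the limit along $p$, first in $z$ and then in $k$. Since $pp=p$, both terms
on the right tend to zero by \eqref{product} and \eqref{conj}. Hence
\begin{equation}\label{conj2}
\lim_kd_{4m}(k^{-1}yk-y)=0 .
\end{equation}
By \eqref{lsc}, \eqref{conj} and \eqref{conj2}, the operators
$\Phi(y)-\mu\Phi(y)^*$ and $\Phi(y)-y$ have finite rank. So $y-\mu y^{-1}$ has
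finite rank, and therefore so does $y^2-\mu I$.

\medskip
(C) Let $N$ be the set of all $h\in G$ such that $\pi(h)-\chi(h)I$ has finite
rank for some scalar $\chi(h)$. This scalar is unique and belongs to $\TT$. The
set $N$ is a normal subgroup of $G$, and
$$
h\mapsto\hat h:=\overline{\chi(h)}\,\pi(h)
$$
is a representation of $N$. Put $F(h)=\ran(\hat h-I)=\ker(\hat h-I)^\perp$.
Assume that $F(h_0)\ne\{0\}$ for some $h_0\in N$. We claim that then $\dim F(h)$
is unbounded on $N$.

Let $h\in N$. Since $\lim_kk=0$, we can choose $k$ with
$F(h)\cap kF(h_0)=\{0\}$. Put $h'=kh_0k^{-1}$, so that $F(h')=kF(h_0)$. If
$\hat h\hat h'\xi=\xi$, then
$$
(\hat h'-I)\xi=(\hat h^{-1}-I)\xi\in F(h')\cap F(h)=\{0\},
$$
and so $\xi$ is fixed by both $\hat h$ and $\hat h'$. It follows that
$F(hh')=F(h)+F(h')$. Thus $\dim F(hh')>\dim F(h)$, which proves the claim.

\medskip
(D) We show that the assumption made in (C) contradicts (R). By the claim, there
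is an infinite subset of $N$ on which any two values of $\dim F(\cdot)$ differ
by more than $2m$. By \eqref{syndetic}, this subset contains distinct elements
$h_1,h_2$ such that $th_1,th_2\in Y^\star$ for the same $t\in G$. We have
\begin{equation}\label{far}
\rank(\hat h_1-\hat h_2)\ge|\dim F(h_1)-\dim F(h_2)|>2m .
\end{equation}
As $\Theta$ annihilates finite rank operators,
$$
\Theta(k^{-1}h_i^{-1}t^{-1})=\overline{\chi(h_i)}\,\Theta(k^{-1}t^{-1}),
\qquad i=1,2.
$$
So \eqref{R}, applied to $y=th_i$, gives $\nu_1,\nu_2\in\TT$ such that
$$
\lim_kd_m\bigl(\Theta(k^{-1}t^{-1})-\nu_i\,t\hat h_ik\bigr)=0,\qquad i=1,2.
$$
Subtracting and using the unitary invariance of $d_{2m}$, we obtain
$d_{2m}(\nu_1\hat h_1-\nu_2\hat h_2)=0$. Both $\hat h_1$ and $\hat h_2$ are
finite rank perturbations of $I$, so $\nu_1=\nu_2$. Thus
$\rank(\hat h_1-\hat h_2)\le2m$, contrary to \eqref{far}.

\medskip
(E) By (C) and (D), $\pi(h)$ is a scalar for every $h\in N$. By (B), $y^2\in N$
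for every $y\in Y^\star$. Hence $Y^\star\subset\I$, and so $\I\in p$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
The case $\I\in p$ was settled in Section \ref{involutions}. Let $\I\notin p$.
By Proposition \ref{rigidity}, condition (R) does not hold.

We construct $g_n\in S$ and unitary operators $U_n$ such that $U_nP_n$ is a
transversal solution for $(g_1,\dots,g_n)$ and $\|U_{n+1}-U_n\|_1<2^{-n-1}\e$.
Let $U_0=I$; for $n=0$ there is nothing to check. Given $\g=(g_1,\dots,g_n)$ and
$U_n$, the operator $J=U_nP_{n+1}$ is a transversal solution for $\g$ by Lemma
\ref{trans}, (a). Choose $\delta$ by Lemma \ref{unitary} for $J$ and
$\eta=2^{-n-1}\e$. Proposition \ref{step} provides $g_{n+1}\in S$ and a
transversal solution $J'$ for $(\g,g_{n+1})$ with $\|J'-J\|_2<\delta$. Write
$J'=WJ$ as in Lemma \ref{unitary}, and put $U_{n+1}=WU_n$.

As in step (C) of Section \ref{involutions}, the norm limit $U$ of the operators
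$U_n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let the vectors $\pi(g_n)f$ be pairwise orthogonal, and let $P$ be the
projection onto a finite-dimensional invariant subspace. Then
$\|Pf\|=\|P\pi(g_n)f\|\to0$. So all weakly wandering vectors lie in $H_0$.

Suppose that $H_0\ne\{0\}$. The restriction of $\pi$ to $H_0$ is weakly mixing,
and we apply Theorem \ref{main} to it. If $f$ belongs to the span of
$Ue_1,\dots,Ue_r$, then the vectors $\pi(g_n)f$, $n\ge r$, are pairwise
orthogonal. Since $e_1$ is an arbitrary unit vector of $H_0$ and
$\|Ue_1-e_1\|<\e$, weakly wandering vectors are dense in $H_0$. If $H_0$ is
separable, we take for $(e_j)_{j=1}^\infty$ a basis of $H_0$. Then the linear
span of $(Ue_j)_{j=1}^\infty$ is dense in $H_0$.
\end{proof}

\section{Wandering along prescribed sets}\label{examples}

In this section we prove Theorem \ref{limits}. In both examples $G$ is a group
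of unitary operators and $\pi$ is the identity representation. The scalars may
be real or complex.

\begin{proof}[Proof of Theorem \ref{limits}, {\rm(a)}]
Let $H$ have an orthonormal basis $(\delta_A)$ indexed by the finite subsets $A$
of $\{0,1,2,\dots\}$, and let
$$
\sigma_n\delta_A=(-1)^{|A\cap[0,n)|}\,\delta_{A\triangle\{n\}},\qquad n\ge0.
$$
The operators $\sigma_n$ are pairwise anticommuting selfadjoint unitaries, and
$\sigma_n\to0$ weakly. Put
$$
k_n=2^{-n}\sigma_0+(1-4^{-n})^{1/2}\sigma_n,\qquad n\ge1.
$$
These are again selfadjoint unitaries tending weakly to zero. So the group that
they generate has no non-zero finite-dimensional invariant subspace. For
$i\ne j$ we have $k_ik_j+k_jk_i=2^{1-i-j}I$. Hence
$$
\re\langle k_if,k_jf\rangle=2^{-i-j}\|f\|^2,\qquad f\in H.\qedhere
$$
\end{proof}

For the second example, choose real numbers $t_{ij}$, $i<j$, which are
algebraically independent over $\QQ$ and satisfy $\sum_{i<j}|t_{ij}|<1/2$. The
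symmetric matrix with these entries and with ones on the diagonal is positive
and invertible on $\ell^2$. So there is a Riesz basis $(v_n)_{n=1}^\infty$ of
$\ell^2$ consisting of unit vectors such that $\langle v_i,v_j\rangle=t_{ij}$
for $i<j$. Let $D$ be its linear span, and let $G$ be the group generated by the
reflections
$$
r_nx=x-2\langle x,v_n\rangle v_n,\qquad n\in\NN.
$$
A closed subspace invariant under $r_n$ either contains $v_n$ or is orthogonal
to it. Since all $t_{ij}$ are non-zero, $G$ acts irreducibly. Note also that for
every $a\in G$ the operator $a-I$ has finite rank, and its range lies in $D$.

\begin{lemma}\label{generic}
No non-zero vector of $D$ is weakly wandering.
\end{lemma}

\begin{proof}
Let $w=\sum_{i\le l}w_iv_i\ne0$, and let
$\mathbb F_0=\QQ(w_1,\bar w_1,\dots,w_l,\bar w_l)$. Denote by $T$ the set of all
$t_{ij}$, and put $T_n=\{t_{ij}:i<j\le n\}$. Choose a finite transcendence basis
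$B\subset\mathbb F_0$ of $\mathbb F_0(T)$ over $\QQ(T)$. Since $\mathbb F_0$ is
finitely generated, there is $n\ge l$ such that $\mathbb F:=\mathbb F_0(T_n)$ is
algebraic over $\QQ(B\cup T_n)$. The set $B\cup T$ is algebraically independent
over $\QQ$. Hence $T\setminus T_n$ is algebraically independent over
$\mathbb F$.

Let $g,h$ be words in the reflections, and let $g',h'$ be obtained from them by
deleting all letters $r_j$ with $j>n$. Expanding the reflections, we express
$\langle gw,hw\rangle$ as a polynomial over $\mathbb F$ in the elements of
$T\setminus T_n$. Setting these variables equal to zero amounts to making each
$v_j$, $j>n$, orthogonal to all other $v_i$. The reflections $r_j$, $j>n$, then
act trivially on the span $D_n$ of $v_1,\dots,v_n$. So the constant term of the
polynomial is $\langle g'w,h'w\rangle$.

If $\langle gw,hw\rangle=0$, then the polynomial is zero by algebraic
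independence, and so $\langle g'w,h'w\rangle=0$. But $g'w$ and $h'w$ are
non-zero vectors of $D_n$. Therefore $w$ has at most $n$ pairwise orthogonal
translates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}, {\rm(b)}]
Let $A$ be an infinite IP-set generated by a sequence $(y_n)_{n=1}^\infty$ in
$G$. Suppose that $f\ne0$ and that the vectors $gf$, $g\in A$, are pairwise
orthogonal. Choose $j$ with $a:=y_j\ne I$, and let $A_0\subset A$ be the IP-set
generated by $(y_n)_{n>j}$. It is infinite, since $A$ is covered by finitely
many translates of $A_0\cup\{I\}$.

If the products are taken with increasing indices, then $aA_0\subset A$. So
$\langle(a-I)zf,zf\rangle=-\|f\|^2$ for all $z\in A_0$. This is impossible, as
$a-I$ has finite rank and the vectors $zf$, $z\in A_0$, form an infinite
orthogonal family.

If the products are taken with decreasing indices, then $A_0a\subset A$. Choose
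$z_1,z_2,\dots\in A_0$ such that the pairs $\{z_n,z_na\}$ are disjoint, and let
$w=f-af\in D$. The vectors $z_nw=z_nf-z_naf$ are non-zero and pairwise
orthogonal, which contradicts Lemma \ref{generic}.
\end{proof}

Lemma \ref{generic} also shows that the dense subspace in Corollary \ref{cor}
cannot be prescribed: weakly wandering vectors may meet a dense invariant
subspace only in zero.

Finally, the argument for increasing indices uses only that each $a-I$ has
finite rank. So it also applies to the group of finitary permutations of $\NN$
acting on $\ell^2$, which is amenable. We do not know whether there is a similar
amenable example for decreasing indices, the order used in \cite{BJ}.

\end{document}
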